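\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[Strong equivalence by factorization]
{Strong equivalence of graded algebras by factorization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Abadie, Dokuchaev and Exel that a
partially-strongly-graded algebra $B$ is strongly-graded-equivalent to the
skew group algebra of its canonical product partial action. A single
row-by-column multiplication shows that this skew group algebra factors as
$PBQ$, with $P$ and $Q$ of trivial degree and $QP=B_1$. Both the equivalence
and the axioms of a product partial action follow from this factorization.
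The group and the base ring are arbitrary, and no local units are assumed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The duality of Cohen and Montgomery \cite{cm}, extended to infinite groups in
\cite{quinn} and \cite{beattie}, allows one to replace a $G$-graded ring $B$,
up to Morita equivalence, by a skew group ring over the smash product $B\#G$.
If the equivalence is also to match the ideals $B_tB_{t^{-1}}$ of the two
rings, then partial actions are needed. This was first understood for
C*-algebras. The relevant partial action appears in Abadie's work on
enveloping actions \cite{abenv}. Sehnem \cite{sehnem} showed that a separable
Fell bundle over a discrete group comes from a partial action after
stabilization (see \cite[Chapters 26 and 27]{exel}), and Abadie, Buss and
Ferraro \cite{abf} showed that every Fell bundle comes from one up to strong
equivalence.

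The algebraic theory is due to Abadie, Dokuchaev and Exel \cite{ade}; the
module categories behind their graded Morita contexts are studied in
\cite{ds}. Their main theorem \cite[Theorem 7.10]{ade} concerns graded algebras
with $B_tB_{t^{-1}}B_t=B_t$ for all $t$. For such an algebra, the dual action
restricts to a product partial action $\gamma$ on a certain ideal $I$ of
$B\#G$, and $B$ is strongly-graded-equivalent to $I\rtimes_\gamma G$. Their
proof, the only earlier one known to us, has three stages. A graded Morita
equivalence between $B$ and $(B\#G)\rtimes G$ is constructed
\cite[Theorem 3.3]{ade}. The products of $I$ with its translates are computed
entry by entry in both orders, using identities of partial representation
type \cite[Proposition 6.3]{ade}. Finally, the bimodules of the first stage
are cut down by $I\rtimes_\gamma G$, and the new bimodules and their products
are evaluated as sums over as many as four group variables.

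We replace these three stages by one identity. Let $P$ and $Q$ be the column
and the row of $B\#G$ indexed by $1\in G$, so that $I=PQ$, and embed $B$ in
$(B\#G)\rtimes G$. Then
\[
 (Q\delta_t)P=B_t\qquad(t\in G).
\]
It follows that $QP=B_1$ and $(I\delta_t)I=PB_tQ$, and the latter is the
$t$-component of $I\rtimes_\gamma G$. The products that remain to be checked
are evaluated by cancelling $QP$.

In Section~\ref{sec:eq} we show that $B$ and $PBQ$ are
strongly-graded-equivalent whenever $P$ and $Q$ have degree $1$ and $QP=B_1$.
In Section~\ref{sec:pa} we observe that the axioms of a product partial action
can be read off from the grading. The theorem is proved in
Section~\ref{sec:main} as Theorem~\ref{thm:main}. No result from the literature
is used in the proofs. The globalization and stabilization theorems of
\cite{ade} are separate results and are not treated here.

The ideal $I$, the partial action and the embedding of $B$ are taken from
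\cite{ade}, and our bimodules turn out to coincide with the ones found there.
The equalities $PQ=I$ and $QP=B_1$ mirror the description of the corresponding
C*-ideal as the compact operators on a Hilbert module, and the product
$(Q\delta_t)P$ mirrors the inner product of the $L^2$-bundle; see \cite{abenv}
and \cite[Section 3]{abf}. An entrywise form of the factorization occurs in
\cite[Proposition 6.6]{ade}, where it is deduced from duality and the formula
for the domains of $\gamma$, and is not used to prove the equivalence. Our
contribution is to obtain the factorization directly and to derive the whole
theorem from it.

Throughout, $G$ is a group with identity $1$, and $k$ is a commutative ring
with identity. Algebras are associative $k$-algebras, not assumed to have an
identity, ideals are two-sided unless otherwise stated, and gradings are by
$G$. For $k$-submodules $U$ and $V$, the symbol $UV$ denotes the span of the
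products $uv$. An algebra or ideal $U$ is \emph{idempotent} if $U^2=U$.

\section{Strong-graded-equivalence of subalgebras}\label{sec:eq}

For a graded algebra $B=\bigoplus_{t\in G}B_t$ put $D_t^B=B_tB_{t^{-1}}$.
One calls $B$ \emph{partially-strongly-graded} if
\begin{equation}\label{eq:psg}
 B_tB_{t^{-1}}B_t=B_t\qquad(t\in G).
\end{equation}
Since $D_t^B$ and $D_{t^{-1}}^B$ lie in $B_1$, this implies
\begin{equation}\label{eq:unit}
 B_1B_t=B_t=B_tB_1\qquad(t\in G).
\end{equation}
It also implies that $B$ and all the $D_t^B$ are idempotent.

A Morita context $(A,B,{}_AX_B,{}_BY_A)$ between graded algebras is
\emph{graded} if $X$ and $Y$ are graded bimodules and the trace maps, which we
write as products, satisfy $X_sY_t\subseteq A_{st}$ and
$Y_sX_t\subseteq B_{st}$. In this notation, \cite[Definition 4.1]{ade} reads as
follows for the algebras that concern us.

\begin{defn}\label{def:eq}
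Partially-strongly-graded algebras $A$ and $B$ are
\emph{strongly-graded-equivalent} if some graded Morita context $(A,B,X,Y)$
satisfies, for every $t\in G$:
\begin{enumerate}
\item[(E1)] $XY=A$ and $YX=B$;
\item[(E2)] $X_tY_{t^{-1}}=D_t^A$ and $Y_tX_{t^{-1}}=D_t^B$;
\item[(E3)] $D_t^AX_t=X_t=X_tD_{t^{-1}}^B$ and
            $D_t^BY_t=Y_t=Y_tD_{t^{-1}}^A$.
\end{enumerate}
\end{defn}

In any such context $X=X_1B$ and $Y=BY_1$ \cite[Proposition 4.2]{ade}, which
suggests constructing one from its components of degree $1$.

\begin{prop}\label{prop:PBQ}
Let $B$ be a graded subalgebra of a graded algebra $T$, and suppose that $B$
satisfies \eqref{eq:psg}. Let $P,Q\subseteq T_1$ be $k$-submodules with
$QP=B_1$. Then $A=PBQ$ is a partially-strongly-graded subalgebra of $T$, and
$(A,B,PB,BQ)$ is a strong-graded-equivalence.
\end{prop}

\begin{proof}
The submodules $A$, $X=PB$ and $Y=BQ$ of $T$ are graded, with components
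$A_t=PB_tQ$, $X_t=PB_t$ and $Y_t=B_tQ$. By \eqref{eq:unit} we have the
cancellation rule
\begin{equation}\label{eq:cancel}
 B_s\,QP\,B_t=B_sB_t.
\end{equation}
Therefore
\begin{align*}
 A_sA_t=X_sY_t&=PB_sB_tQ, & A_sX_t=X_sB_t&=PB_sB_t,\\
 Y_sA_t=B_sY_t&=B_sB_tQ,  & Y_sX_t&=B_sB_t.
\end{align*}
Thus $A$ is a graded subalgebra, and the associative product of $T$ makes
$(A,B,X,Y)$ a graded Morita context. The case $t=1$ gives (E1), and the case
$st=1$ gives (E2). Finally, by \eqref{eq:cancel} and \eqref{eq:psg},
\begin{align*}
 D_t^AX_t=X_tD_{t^{-1}}^B&=PB_tB_{t^{-1}}B_t=X_t,\\
 D_t^BY_t=Y_tD_{t^{-1}}^A&=B_tB_{t^{-1}}B_tQ=Y_t,\\
 A_tA_{t^{-1}}A_t&=PB_tB_{t^{-1}}B_tQ=A_t.
\end{align*}
So (E3) holds and $A$ is partially-strongly-graded.
\end{proof}

\section{Restrictions of global actions}\label{sec:pa}

We recall \cite[Definition 5.2]{ade}.

\begin{defn}\label{def:ppa}
Let $I$ be an algebra with ideals $I_t$ and algebra isomorphisms
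$\gamma_t\colon I_{t^{-1}}\to I_t$, for $t\in G$. These data form a
\emph{product partial action} $\gamma$ if, for all $s,t\in G$:
\begin{enumerate}
\item[(P1)] $I_1=I$ and $\gamma_1=\mathrm{id}$;
\item[(P2)] $I_t^2=I_t$ and $I_sI_t=I_tI_s$;
\item[(P3)] $\gamma_s(I_{s^{-1}}I_t)=I_sI_{st}$;
\item[(P4)] $\gamma_s\gamma_t=\gamma_{st}$ on $I_{t^{-1}}I_{(st)^{-1}}$.
\end{enumerate}
Its \emph{skew group algebra} is the graded algebra
$I\rtimes_\gamma G=\bigoplus_tI_t\delta_t$, in which
$(a\delta_s)(b\delta_t)=\gamma_s(\gamma_s^{-1}(a)b)\delta_{st}$.
\end{defn}

For an action $\beta$ of $G$ by automorphisms of an algebra $S$, the ordinary
skew group algebra $S\rtimes_\beta G=\bigoplus_tS\delta_t$ has the product
$(a\delta_s)(b\delta_t)=a\beta_s(b)\delta_{st}$. We identify $S$ with
$S\delta_1$. The next fact is close to \cite[Propositions 5.3 and 5.6]{ade},
but it assumes neither that the translates of the ideal commute nor that a
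partial action is already given.

\begin{prop}\label{prop:res}
Let $I$ be an idempotent ideal of $S$. Put $I_t=I\beta_t(I)$ and
$A_t=I_t\delta_t\subseteq S\rtimes_\beta G$, and suppose that
$A_tA_{t^{-1}}A_t=A_t$ for all $t$. Then the maps
$\gamma_t=\beta_t|_{I_{t^{-1}}}$ form a product partial action on $I$, and
$I\rtimes_\gamma G$ is the graded subalgebra $\bigoplus_tA_t$ of
$S\rtimes_\beta G$.
\end{prop}

\begin{proof}
The $J_t=\beta_t(I)$ are idempotent ideals of $S$, with $I_t=J_1J_t$ and
$\beta_t(I_{t^{-1}})=J_tJ_1$. The hypothesis gives
\[
 J_1J_t=I_t\,(J_tJ_1)\,I_t\subseteq J_tJ_1.
\]
Applying $\beta_s$ we get $J_sJ_{st}\subseteq J_{st}J_s$ for all $s$ and $t$,
so the ideals $J_t$ commute with one another. This yields
$\beta_t(I_{t^{-1}})=I_t$ and (P2), and also (P3), because
\[
 \beta_s(I_{s^{-1}}I_t)=J_sJ_1J_sJ_{st}=J_1J_sJ_1J_{st}=I_sI_{st}.
\]
Conditions (P1) and (P4) hold since $I^2=I$ and $\beta$ is an action. Lastly,
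$\gamma_s(\gamma_s^{-1}(a)b)=a\beta_s(b)$ for $a\in I_s$ and $b\in I_t$, so the
two multiplications agree.
\end{proof}

\section{Factorization of the partial smash product}\label{sec:main}

Let $B$ be a graded algebra, and write $be_{r,s}$ for the $G\times G$ matrix
with entry $b\in B$ in position $(r,s)$ and zeros elsewhere. The \emph{smash
product} is the algebra of finitely supported matrices
\[
 B\#G=\bigoplus_{r,s\in G}B_{r^{-1}s}e_{r,s},
\]
on which $G$ has the \emph{dual action} $\beta_t(be_{r,s})=be_{tr,ts}$. Its
column and row
\[
 P=\bigoplus_{r\in G}B_{r^{-1}}e_{r,1},\qquad
 Q=\bigoplus_{s\in G}B_se_{1,s}
\]
are a left ideal and a right ideal, respectively. Hence
\[
 I=PQ=\bigoplus_{r,s\in G}B_{r^{-1}}B_se_{r,s}
\]
is an ideal. This is the \emph{partial smash product}, denoted by $I^B$ in
\cite{ade}. As before, put $I_t=I\beta_t(I)$ and
$\gamma_t=\beta_t|_{I_{t^{-1}}}$. The family $\gamma$ is the \emph{canonical
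partial action} $\gamma^B$ of \cite{ade}.

\begin{thm}[Abadie--Dokuchaev--Exel]\label{thm:main}
If $B$ is partially-strongly-graded, then $\gamma$ is a product partial action
of $G$ on $I$, and the algebras $B$ and $I\rtimes_\gamma G$ are
strongly-graded-equivalent.
\end{thm}

\begin{proof}
We work in $T=(B\#G)\rtimes_\beta G$. For $b\in B_s$ and $c\in B_t$ we have
$(be_{1,s}\delta_s)(ce_{1,t}\delta_t)=bc\,e_{1,st}\delta_{st}$. So the
submodules $B'_t=B_te_{1,t}\delta_t$ are the components of a graded subalgebra
$B'\cong B$ of $T$. Since $\beta_t(P)=\bigoplus_rB_{r^{-1}}e_{tr,t}$,
multiplying the row by the column gives
\begin{equation}\label{eq:key}
 (Q\delta_t)P=Q\beta_t(P)\delta_t
 =\Big(\sum_{r\in G}B_{tr}B_{r^{-1}}\Big)e_{1,t}\delta_t=B'_t.
\end{equation}
Indeed, every summand lies in $B_t$, and the one with $r=1$ equals $B_t$ by
\eqref{eq:unit}. Consequently
\begin{equation}\label{eq:factor}
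 I_t\delta_t=(I\delta_t)I=P(Q\delta_t)PQ=PB'_tQ.
\end{equation}
For $t=1$ these formulas read $QP=B'_1$ and $I^2=PB'_1Q$. As $B'_1Q=Q$ by
\eqref{eq:unit}, the ideal $I$ is idempotent.

By Proposition~\ref{prop:PBQ}, the algebra $PB'Q=\bigoplus_tI_t\delta_t$ is
partially-strongly-graded and strongly-graded-equivalent to $B'\cong B$.
Proposition~\ref{prop:res} now shows that $\gamma$ is a product partial action
and that this algebra is $I\rtimes_\gamma G$.
\end{proof}

\begin{rem}
The formula for the domains in \cite[Proposition 6.3]{ade} was not needed, but
it follows at once from \eqref{eq:factor} and \eqref{eq:cancel}:
\[
 I_t=(I_t\delta_t)(I_{t^{-1}}\delta_{t^{-1}})=PB'_tB'_{t^{-1}}Q
 =\bigoplus_{r,s\in G}B_{r^{-1}}B_tB_{t^{-1}}B_se_{r,s}.
\]
\end{rem}

We also recover \cite[Corollary 7.11]{ade}.

\begin{cor}
If $B_sB_t=B_{st}$ for all $s,t\in G$, then $B$ and $(B\#G)\rtimes_\beta G$ are
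strongly-graded-equivalent.
\end{cor}

\begin{proof}
Here \eqref{eq:psg} holds and $I=B\#G$. So $I_t=I^2=I$ for all $t$, and
$\gamma=\beta$.
\end{proof}

Finally, the factorization shows that the hypothesis of the theorem is forced
once \eqref{eq:unit} is assumed.

\begin{cor}
Let $B$ be a graded algebra satisfying \eqref{eq:unit}. The ideals $I_t$ and
the maps $\gamma_t$ form a product partial action if and only if $B$ is
partially-strongly-graded.
\end{cor}

\begin{proof}
The `if' part is contained in Theorem~\ref{thm:main}. For the converse, note
that \eqref{eq:key}, \eqref{eq:factor} and the rule \eqref{eq:cancel} for $B'$
depend only on \eqref{eq:unit}. If $\gamma$ is a product partial action, then
\[
 PB'_tB'_{t^{-1}}B'_tQ
 =(I_t\delta_t)(I_{t^{-1}}\delta_{t^{-1}})(I_t\delta_t)
 =I_t^3\delta_t=I_t\delta_t=PB'_tQ.
\]
Multiplying by $Q$ on the left and by $P$ on the right gives
$B'_tB'_{t^{-1}}B'_t=B'_t$.
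\end{proof}

\begin{thebibliography}{9}

\bibitem{abenv} F.~Abadie, \textit{Enveloping actions and Takai duality for
partial actions}, J. Funct. Anal. \textbf{197} (2003), 14--67.

\bibitem{abf} F.~Abadie, A.~Buss, D.~Ferraro, \textit{Morita enveloping Fell
bundles}, Bull. Braz. Math. Soc. (N.S.) \textbf{50} (2019), 3--35;
arXiv:1711.03013.

\bibitem{ade} F.~Abadie, M.~Dokuchaev, R.~Exel, \textit{Strong equivalence of
graded algebras}, J. Algebra \textbf{659} (2024), 818--858; arXiv:2201.03513.
Statement numbers refer to the arXiv version.

\bibitem{beattie} M.~Beattie, \textit{Duality theorems for rings with actions
or coactions}, J. Algebra \textbf{115} (1988), 303--312.

\bibitem{cm} M.~Cohen, S.~Montgomery, \textit{Group-graded rings, smash
products, and group actions}, Trans. Amer. Math. Soc. \textbf{282} (1984),
237--258.

\bibitem{ds} M.~Dokuchaev, J.~J.~Sim\'on, \textit{Graded equivalence for graded
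idempotent rings}, preprint (2026), arXiv:2604.12355.

\bibitem{exel} R.~Exel, \textit{Partial dynamical systems, Fell bundles and
applications}, Math. Surveys Monogr. \textbf{224}, Amer. Math. Soc.,
Providence, RI, 2017.

\bibitem{quinn} D.~Quinn, \textit{Group-graded rings and duality}, Trans. Amer.
Math. Soc. \textbf{292} (1985), 155--167.

\bibitem{sehnem} C.~F.~Sehnem, \textit{Uma classifica\c c\~ao de fibrados de
Fell est\'aveis}, Master's thesis, Universidade Federal de Santa Catarina,
2014.

\end{thebibliography}
\end{document}
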